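# A short proof of the Li–Wan classification for the isotropic horospherical $p$-Minkowski problem in the hyperbolic plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wan proved that the isotropic horospherical $p$-Minkowski problem in $\mathbb H^2$ has only the constant solution for $-7\le p<-1$, and has $j$-fold symmetric solutions above explicit thresholds for $p<-7$. We give a short, self-contained proof that uses no period integral. Uniqueness follows from Sturm comparison, two integrations by parts and Wirtinger's inequality. Existence follows from the intermediate value theorem. The same method proves their weighted theorems, and shows that their thresholds in the unweighted problem are sharp.

## 1. Introduction

For a positive function $\varphi(\theta)$ put

$$
W=\frac{\varphi'^2+\varphi^2+1}{2\varphi},\qquad 
A=\varphi''+\varphi-W=\varphi''-\frac{\varphi'^2}{2\varphi}+\frac{\varphi-\varphi^{-1}}2 .
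$$

The isotropic horospherical $p$-Minkowski problem in $\mathbb H^2$ is the equation

$$
A=\gamma\varphi^p, \tag{1}
$$

where $\gamma>0$ is a constant. A *solution* is a positive, $2\pi$-periodic, $C^2$ (hence smooth) function satisfying the equation. A *trajectory* is a positive function on $\mathbb R$ satisfying it, with no periodicity required.

Since $A>0$, a solution represents the closed uniformly h-convex curve with horospherical support function $\log\varphi$; see [2, 8]. In the hyperboloid model this curve is $\big((W-\varphi)e-\varphi'e',\,W\big)$, where $e=(\cos\theta,\sin\theta)$. A solution of period $2\pi/j$ therefore gives an h-convex curve with $j$-fold symmetry.

### Known results

Li and Xu [8] introduced the problem and classified its solutions for $p\ge-1$. For $p<-1$ there is exactly one constant solution $c$. Indeed, the equation

$$
\gamma=\tfrac12c^{1-p}(1-c^{-2}) \tag{2}
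$$

forces $c>1$, and its right side increases strictly from $0$ to $\infty$ on $(1,\infty)$. The main theorem of Li and Wan is the following.

**Theorem 1** ([6, Theorem 1.2]).

(i) *If $-7\le p<-1$, the constant $c$ is the only solution of (1).*

(ii) *Let $l\ge1$ be an integer, let $p<1-2(l+1)^2$, and let*

$$
\gamma>\gamma_{p,l}:=\frac{1-(l+1)^2}{1+p}\left(\frac{2(l+1)^2-1+p}{1+p}\right)^{\frac{p-1}2}.
$$

*Then for each $j=2,\dots,l+1$ there is a solution of least period $2\pi/j$. Counting the constant, there are at least $l+1$ solutions that are distinct up to rotation.*

In [6] the condition on $p$ in (ii) is written in the equivalent form $1-2(k+1)^2\le p<1-2k^2$ for an integer $k>l$. The case $l=1$, $k=2$ is also stated separately there.

Li and Wan also treat the weighted equation

$$
A=\gamma\varphi^pW^{1-q}. \tag{3}
$$

Define

$$
G(c)=c^{-p}\Big(\frac{c+c^{-1}}2\Big)^{q-1}\frac{c-c^{-1}}2,\qquad
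\Psi(c)=1-p+(1+p)c^{-2}+(q-1)\frac{(1-c^{-2})^2}{1+c^{-2}} .
$$

The constant solutions of (3) are the roots of $G(c)=\gamma$. If $p<-1$ and $q\ge1$, both functions increase strictly on $(1,\infty)$: $G$ from $0$ to $\infty$, and $\Psi$ from $2$ to $q-p$.

**Theorem 2** ([6, Theorems 1.3 and 1.4]).

(a) *If $p\ge-1$, $q\le1$ and $(p,q)\ne(-1,1)$, every solution of (3) is constant.*

(b) *If $p<-1$, $q\ge1$ and $q-p\le8$, every solution of (3) is constant.*

(c) *Let $p<-1$, $q\ge1$ and $q-p>2(l+1)^2$ for an integer $l\ge1$. Define $c_l>1$ by $\Psi(c_l)=2(l+1)^2$. If $\gamma>G(c_l)$, the conclusion of Theorem 1(ii) holds for (3).*

The proof in [6] writes the half-period of a trajectory as a singular integral, computes its limits, and proves its monotonicity in several parameters. This reduces the decisive lower bound to the monotonicity of a Euclidean period function. That monotonicity is quoted from Andrews [1] for Theorem 1 and from [7] for Theorem 2. Tao [10] has recently reproved and completed the Euclidean monotonicity results, using a convolution formula and Laplace transforms. I know of no earlier proof of Theorem 1 that avoids this reduction.

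### What is new

Section 2 is a complete proof of Theorem 1. It uses no period integral, no asymptotic expansion and no period monotonicity theorem. The reduction to Andrews' theorem, and that theorem itself, are replaced by the single identity (7).

Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 proves Theorem 2 by the same method. Section 4 proves the following converse to Theorem 1(ii), which to my knowledge is new. It settles the region $p<-7$, $\gamma\le\gamma_{p,1}$, left undecided in [6].

**Theorem 3.** *Let $p<-1$ and let $j$ be a positive integer. Equation (1) has a solution of least period $2\pi/j$ if and only if*

$$
j\ge2,\qquad p<1-2j^2,\qquad \gamma>\gamma_{p,j-1}.
$$

*In particular, for $p<-7$ the constant is the only solution if and only if $\gamma\le\gamma_{p,1}$.*

I do not determine how many solutions have a given least period.

### Sources of the ideas

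Reflection at critical points and the use of the intermediate value theorem are standard, and appear in [1, 6]. The computation leading to (7) is in the spirit of the carré du champ and integral rigidity methods [3, 4]; see [5, Appendix A] for the circle. Milman [9] applies Wirtinger's inequality in a related way to a planar Gaussian problem. The angle variables in Section 3 appear, for the Euclidean equation, in [10, §2.2].

## 2. Proof of Theorem 1

Besides existence, uniqueness and continuous dependence for ordinary differential equations, we use two textbook facts.

**(W) Wirtinger's inequality.** If $f\in C^1[0,L]$ and $f(0)=f(L)=0$, then $(\pi/L)^2\int_0^Lf^2\le\int_0^Lf'^2$.

**(S) Sturm comparison.** Let $y\not\equiv0$ solve $y''+Qy=0$ on $\mathbb R$, with $Q$ continuous and $y(0)=0$. The zeros of $y$ are simple. If $Q>1$, then $y$ has a zero in $(0,\pi)$. If $L,\kappa>0$, $y(L)=0$ and $Q<\kappa^2$ on $[0,L]$, then $L>\pi/\kappa$.

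Throughout the paper, $m=-1-p$. In this section $p<-1$, so $m>0$.

### 2.1. The equation for $\varphi'$

Differentiating $2\varphi W=\varphi'^2+\varphi^2+1$ gives

$$
W'=A\varphi'/\varphi . \tag{4}
$$

On a trajectory of (1) we also have $A'=pA\varphi'/\varphi$. Hence $\varphi'''+\varphi'=A'+W'=-mA\varphi'/\varphi$. In other words, $y=\varphi'$ satisfies

$$
y''+Qy=0,\qquad Q=1+\frac{mA}\varphi=1+m\gamma\varphi^{p-1}>1. \tag{5}
$$

In particular, the critical points of a nonconstant trajectory are isolated.

Equation (1) is autonomous and even in $\varphi'$. By uniqueness for the initial value problem, a trajectory is even about each of its critical points. So *a trajectory with consecutive critical points $0$ and $L$ has least period $2L$.*

### 2.2. Uniqueness

Let $\varphi$ be a nonconstant solution, with least period $2\pi/j$. After a rotation, $0$ and $L=\pi/j$ are consecutive critical points. By (5) and (S) we have $L<\pi$, so $j\ge2$.

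Inserting the definition of $A$ into $Q=1+mA/\varphi$ gives

$$
Q=\frac{1-p}2+m\left(\frac{\varphi''}\varphi-\frac{\varphi'^2}{2\varphi^2}-\frac1{2\varphi^2}\right). \tag{6}
$$

Since $\varphi'(0)=\varphi'(L)=0$, equation (5) and integration by parts give

$$
\int_0^L\varphi''^2=\int_0^LQ\varphi'^2,\qquad
\int_0^L\frac{\varphi'^2\varphi''}\varphi=\frac13\int_0^L\frac{\varphi'^4}{\varphi^2}.
$$

Therefore

$$
\boxed{\;\int_0^L\varphi''^2=\frac{1-p}2\int_0^L\varphi'^2-\frac m6\int_0^L\frac{\varphi'^4+3\varphi'^2}{\varphi^2}.\;} \tag{7}
$$

The last integral is positive. By (W), the left side is at least $j^2\int_0^L\varphi'^2$. Thus $j^2<(1-p)/2$, that is,

$$
p<1-2j^2\le-7 .
$$

This proves (i).

### 2.3. Existence

At the constant solution $c$, the coefficient $Q$ has the value

$$
\omega^2:=1+m\gamma c^{p-1}=1+\tfrac m2(1-c^{-2}),\qquad \omega>0. \tag{8}
$$

By (2), $\omega$ increases strictly with $\gamma$. It equals $l+1$ when $c^{-2}=\frac{2(l+1)^2-1+p}{1+p}$, that is, when $\gamma=\frac{(l+1)^2-1}{m}\,c^{1-p}=\gamma_{p,l}$. So the hypothesis of (ii) says that $\omega>l+1$. It suffices to find a solution of least period $2\pi/j$ for each integer $j$ with $2\le j<\omega$.

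For $a\ge c$, let $\varphi_a$ satisfy (1) with $\varphi_a(0)=a$ and $\varphi_a'(0)=0$. By (4), the quantity $E=W+\gamma\varphi_a^p/|p|$ is constant. Hence $W\le E$, which means

$$
(\varphi_a-E)^2+\varphi_a'^2\le E^2-1 .
$$

This confines $(\varphi_a,\varphi_a')$ to a compact disc in the half-plane $\{\varphi>0\}$, so $\varphi_a$ exists on all of $\mathbb R$.

Let $Q_a$ be the coefficient in (5) for $\varphi_a$, and define $y_a$ by

$$
y_a''+Q_ay_a=0,\qquad y_a(0)=0,\quad y_a'(0)=1 .
$$

By (S), $y_a$ has a first positive zero $L(a)<\pi$. The function $y_a$ depends continuously on $a$ in $C^1[0,\pi]$ and its zeros are simple, so $L$ is continuous on $[c,\infty)$. Since $Q_c\equiv\omega^2$,

$$
L(c)=\pi/\omega<\pi/j .
$$

For $a>c$, the monotonicity in (2) gives $\varphi_a''(0)=\gamma a^p-\frac12(a-a^{-1})<0$. By (5), $\varphi_a'=\varphi_a''(0)\,y_a$. Thus $\varphi_a$ decreases on $[0,L(a)]$ and has least period $2L(a)$.

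We claim that $L(a)>\pi/2$ for large $a$. Suppose $L(a)\le\pi/2$. Since $A>0$ and $W>\varphi_a/2$, on $[0,L(a)]$ we have $\varphi_a''=A+W-\varphi_a>-a/2$. Hence on this interval

$$
\varphi_a\ge a\Big(1-\frac{\theta^2}4\Big)>\frac a3,\qquad Q_a<1+m\gamma(a/3)^{p-1}.
$$

For large $a$ this gives $Q_a<4$ on $[0,L(a)]$, and then (S) contradicts $L(a)\le\pi/2$. The claim follows.

By the intermediate value theorem, $L(a)=\pi/j$ for some $a>c$. Then $\varphi_a$ is a solution of least period $2\pi/j$. This proves (ii). $\qquad\blacksquare$

## 3. The weighted equation: proof of Theorem 2

Put $n=q-1$. On a trajectory of (3), identity (4) gives $A'=(p-nA/W)A\varphi'/\varphi$. As in §2.1, $y=\varphi'$ satisfies

$$
y''+Qy=0,\qquad Q=1+\frac A\varphi\Big(m+n\frac AW\Big). \tag{9}
$$

The reflection argument is unchanged. So, after a rotation, a nonconstant solution has consecutive critical points $0$ and $L=\pi/j$, where $j$ is a positive integer.

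**Proof of (a).** Here $m,n\le0$ and they are not both zero, so $Q<1$. For a nonconstant solution, (S) would give $L>\pi$, which is impossible.

**Proof of (c).** Here $m>0$ and $n\ge0$, so $Q>1$. Let $c$ be the root of $G(c)=\gamma$. The argument of §2.3 applies, with $Q$ given by (9) and the following four substitutions.

- At the constant solution, $\omega^2=Q=\Psi(c)/2>(l+1)^2$.
- The conserved quantity is $W^q/q+\gamma\varphi_a^p/|p|$. It again bounds $W$.
- For $a>c$, we have $\varphi_a''(0)=\frac12(a-a^{-1})\big(\gamma/G(a)-1\big)<0$.
- Since $W\ge1$, we have $Q_a\le1+\gamma\varphi_a^{p-1}(m+n\gamma\varphi_a^p)$. For large $a$, this is less than $4$ wherever $\varphi_a>a/3$.

**Proof of (b).** Let $\varphi$ be a nonconstant solution with $p<-1$ and $q\ge1$. Again $Q>1$, so $j\ge2$. Put $N=q-p$. We show that $j^2<N/2$, which forces $N>8$.

Set

$$
\alpha=\arctan\frac{\varphi'}\varphi,\qquad B=1+2\alpha'=\frac{2\varphi A+1}{2\varphi W-1}>\frac AW>0 .
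$$

On $[0,L]$, the angle $\alpha$ vanishes exactly at the endpoints. The formulas for $A'$ and $W'$ give

$$
(2\varphi A+1)'=-2\varphi A\Big(m+n\frac AW\Big)\tan\alpha,\qquad
(2\varphi W-1)'=(2\varphi W-1)(1+B)\tan\alpha .
$$

Hence, on $(0,L)$,

$$
-\frac{B'}B\cot\alpha=\frac{2\varphi A}{2\varphi A+1}\Big(m+n\frac AW\Big)+1+B<|p|+qB. \tag{10}
$$

Let $\mu=q/N\in(0,1)$ and $s=\theta+2\mu\alpha$. Then

$$
\lambda:=\frac{ds}{d\theta}=1-\mu+\mu B=\frac{|p|+qB}N>0,
$$

so $\theta\mapsto s$ is a diffeomorphism of $[0,L]$ onto itself. Writing dots for $d/ds$, we have

$$
\dot\alpha=\frac{B-1}{2\lambda},\qquad \ddot\alpha=\frac{B'}{2\lambda^3},\qquad
\frac1\lambda=1-2\mu\dot\alpha,\qquad \frac B\lambda=1+2(1-\mu)\dot\alpha .
$$

So (10) becomes

$$
-\ddot\alpha\cot\alpha<\frac N2\cdot\frac B{\lambda^2}=\frac N2-(p+q)\dot\alpha-\frac{2|p|q}{|p|+q}\,\dot\alpha^2 .
$$

Since $|p|,q\ge1$, we have $2|p|q\ge|p|+q$. Therefore $f=\sin\alpha$ satisfies

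$$
-f\ddot f=f^2\big(\dot\alpha^2-\ddot\alpha\cot\alpha\big)<\frac N2f^2-(p+q)\,\dot\alpha\sin^2\alpha\qquad\text{on }(0,L).
$$

The last term integrates to zero, because $\alpha(0)=\alpha(L)=0$. Thus $\int_0^L\dot f^2\,ds<\frac N2\int_0^Lf^2\,ds$, and (W) gives $j^2<N/2$. $\qquad\blacksquare$

## 4. Sharpness of the thresholds: proof of Theorem 3

The conditions are sufficient by Theorem 1(ii). Conversely, let $\varphi$ be a solution of (1) with consecutive critical points $0$ and $L=\pi/j$. By §2.2, we have $j\ge2$ and $j^2<\nu:=(1-p)/2$. Suppose that $\gamma\le\gamma_{p,j-1}$. We reach a contradiction by repeating §2.2 with a weight.

Let $b>1$ be the constant solution for the parameter $\gamma_{p,j-1}$. By (8),

$$
K:=j^2-1=m\gamma_{p,j-1}\,b^{p-1}=\tfrac m2(1-b^{-2}),\qquad K\ge3. \tag{11}
$$

**The weight.** The function $R(x)=(x-1)/(x^\nu-1)$, with $R(1)=1/\nu$, is smooth and positive on $(0,\infty)$. Bernoulli's inequality $\nu(x-1)\le x^\nu-1$ gives, for $x\ne1$,

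$$
-xR'(x)=\frac{\nu(x-1)x^\nu}{(x^\nu-1)^2}-\frac x{x^\nu-1}\le\frac{x^\nu-x}{x^\nu-1}=1-R(x).
$$

By continuity, $-xR'(x)\le1-R(x)<1$ for all $x>0$. Define positive functions $h$ and $g$ of $t>0$ by

$$
\frac1{h(t)}=\frac1m+\frac{R(b^2/t^2)}{2b^2K},\qquad g(t)=\exp\int_1^t\frac{h(\tau)}{3\tau}\,d\tau .
$$

A subscript $t$ denotes their derivatives. With $x=b^2/t^2$, we have $t\,(1/h)_t=-xR'(x)/(b^2K)<1/3$. Equivalently,

$$
h^2+3th_t>0. \tag{12}
$$

**A pointwise bound.** From now on $h$, $g$ and $x$ are evaluated at $t=\varphi(\theta)$. By (5), (11) and $\gamma\le\gamma_{p,j-1}$, we have $Q-j^2\le K(x^\nu-1)$. Multiplying by $R(x)/K$ gives $x-1\ge R(x)(Q-j^2)/K$. Then (6) and (11) yield

$$
\frac{\varphi''}\varphi-\frac{\varphi'^2}{2\varphi^2}=\frac{Q-j^2}m+\frac{x-1}{2b^2}\ge\frac{Q-j^2}h. \tag{13}
$$

**The contradiction.** Let $f=g\varphi'$. Then $f'^2=(g^2\varphi')'\varphi''+g_t^2\varphi'^4$, and $g_t=hg/(3\varphi)$. Using (W), then (5) with an integration by parts, and then (13), we obtain

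$$
\begin{aligned}
0\le\int_0^L(f'^2-j^2f^2)
&=\int_0^L\Big[(Q-j^2)g^2\varphi'^2+\frac{h^2}9\,\frac{g^2\varphi'^4}{\varphi^2}\Big]\\
&\le\int_0^L\Big[\frac{hg^2}\varphi\,\varphi'^2\varphi''+\Big(\frac{h^2}9-\frac h2\Big)\frac{g^2\varphi'^4}{\varphi^2}\Big]\\
&=-\int_0^L\Big(\frac{h^2+3\varphi h_t}9+\frac h6\Big)\frac{g^2\varphi'^4}{\varphi^2}.
\end{aligned}
$$

The last step integrates $\varphi'^2\varphi''=(\varphi'^3/3)'$ by parts and uses

$$
\Big(\frac{hg^2}t\Big)_t=\frac{g^2}{t^2}\Big(th_t+\frac23h^2-h\Big).
$$

By (12), the final expression in the chain is negative, a contradiction. Hence $\gamma>\gamma_{p,j-1}$.

In terms of (8), a solution of least period $2\pi/j$ therefore exists exactly when $2\le j<\omega$. So a nonconstant solution exists exactly when $\omega>2$. For $p<-7$ this means $\gamma>\gamma_{p,1}$. $\qquad\blacksquare$
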